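\documentclass[12pt, leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newenvironment{Pf}{\noindent{\it Proof.}\quad}{\hfill$\square$\par\medskip}
\newenvironment{Rmk}{\par\medskip\noindent{\it Remark.}\ }{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\md}{\ \mathrm{mod}\,}

\begin{document}

\title{\bf A Short Proof of the Gr\"obner-Shirshov Basis Theorem
for Lie Superalgebras and Their Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bokut, Kang, Lee and Malcolmson proved that, for monic relations in a
free Lie superalgebra, closure under Lie composition is equivalent to
closure under associative composition. We give a short self-contained
proof. It uses no factorization theorem, no standard bracketing and no
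basis of the free Lie superalgebra. These are replaced by one
observation: however a super-Lyndon-Shirshov word is cut into pieces,
some two neighbouring pieces can be bracketed without changing the
leading word.
\end{abstract}

\section{Introduction}

A set $S$ of relations in a free Lie superalgebra presents two objects,
a Lie superalgebra $L$ and its universal enveloping algebra
$\mathcal{U}(L)$. In each of them one can simplify an expression by
cancelling the leading words of relations. This yields normal forms
when certain elements formed from overlapping relations, the
{\it compositions}, reduce to zero, and $S$ is then called a
{\it Gr\"obner-Shirshov basis}. The compositions and the permitted
reductions differ on the two sides, so one must ask whether the two
conditions on $S$ agree.

Compositions were introduced for Lie algebras by Shirshov in 1962
\cite{Sh3}. The commutative theory is due to Buchberger \cite{Bu}, the
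associative theory was made explicit by Bokut \cite{Bo} and Bergman
\cite{Be2}, and Mikhalev treated Lie superalgebras \cite{Mi, BMPZ}.
Lalonde and Ram related the normal forms of a Lie algebra to those of
its enveloping algebra \cite{LR}. That the two conditions on $S$ agree
was proved for Lie algebras by Bokut and Malcolmson \cite{BM}, and for
Lie superalgebras by Bokut, Kang, Lee and Malcolmson
\cite[Theorem 2.8]{BKLM}.

The deduction in \cite{BKLM} is brief because it quotes four results:
the existence and uniqueness of the standard bracketing, the
Lyndon-Shirshov basis theorem \cite{CFL, Sh2, BMPZ}, the existence of a
special bracketing around a given subword, and the Composition Lemma.
The detailed account for Lie algebras by Bokut and Chen \cite{BC} shows
what lies behind them. One first proves the unique factorization of a
word into Lyndon-Shirshov words and constructs the standard bracketing.
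From this one derives the basis, and one obtains the special bracketing
by removing a subtree of the standard one and rebuilding it with the
help of the factorization. For superalgebras, a subword that is a
square needs a further recursive construction with three cases; see
Qiu and Chen \cite[\S 2.4]{QC}.

In this paper we prove the theorem without that apparatus and without
quoting any result. To bracket a word around a relation, we treat the
relation as one piece and the remaining letters as the other pieces,
and we merge neighbours, in any order, whenever this preserves the
leading word. The process cannot get stuck, essentially because the
relation $uv\ge vu$ between words is transitive. The same argument
covers even words, odd words and squares.

Several ingredients are classical, and we reprove them in a few lines
each. The relation $uv\ge vu$ was studied by Bergman \cite{Be1} and
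applied to Lyndon-Shirshov words by Ufnarovskij \cite{U}; see also
\cite{DRR}. Lemma \ref{overlap} is known
\cite[Proposition 2.10]{QC}. Lemma \ref{lead}, usually deduced from the
basis theorem, is proved directly by Lazard-Shirshov elimination
\cite{Sh1, Sh2}. Lemma \ref{descent} combines the first step of the
Diamond Lemma \cite{Be2} with the descent on leading words used in
\cite{BM, BKLM}. Merging neighbours by a prescribed rule, so as to reach
a standard bracketing, goes back to Shirshov \cite{Sh2} and was
developed by Melan\c{c}on \cite{Me}. What we have not found elsewhere
is the use of unrestricted merging from an arbitrary factorization
(Lemmas \ref{merge} and \ref{bracket}), and this is the source of the
simplification.

Section 2 contains the facts about words. In Section 3 we construct the
brackets and prove the main theorem (Theorem \ref{main}); linear bases
then come out as a consequence (Corollary \ref{basis}). The statement
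in \cite{BKLM} leaves some conventions implicit: the alphabet is
well-ordered, the relations are $\mathbb{Z}_2$-homogeneous, and the
overlap of a square with itself must be accounted for. In Section 4 we
show by examples that the theorem is false without them.

\section{Super-Lyndon-Shirshov words}

Fix a field $k$ of characteristic different from $2$ and a
$\mathbb{Z}_2$-graded set $X$, linearly ordered by $\prec$. Let $X^*$
be the free monoid on $X$, and let $l(u)$ be the length of a word $u$.
Words of equal length are compared by the lexicographic order $<$. We
write $u\ll v$ if $l(u)<l(v)$, or if $l(u)=l(v)$ and $u<v$. This order
is compatible with multiplication on both sides.

The free associative algebra $\cA_X$ carries the superbracket
$[f,g]=fg-(-1)^{(\deg f)(\deg g)}gf$, and the free Lie superalgebra
$\cL_X$ is the Lie subalgebra of $\cA_X$ generated by $X$. The term
{\it homogeneous} always refers to parity. The {\it leading word}
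$\bar f$ of a nonzero $f\in\cA_X$ is its largest word under $\ll$, and
$f$ is {\it monic} if this word has coefficient $1$.

We extend the order of the letters to nonempty words by
$$u\succeq v \iff uv\ge vu, \qquad\qquad u\succ v\iff uv>vu .$$

\begin{Lem}\label{order}
The relation $\succeq$ is a total preorder, and $uv$ lies between $u$
and $v$. More precisely, $u$ compares with $uv$, and $uv$ with $v$, in
the same way as $u$ compares with $v$.
\end{Lem}

\begin{Pf}
Transitivity involves only finitely many letters. Regard them, in
increasing order, as digits in a base $N\ge2$, and let $\nu(u)$ be the
integer with digit string $u$. Then $uv\ge vu$ says that
$\nu(u)N^{l(v)}+\nu(v)\ge\nu(v)N^{l(u)}+\nu(u)$, that is,
$$\frac{\nu(u)}{N^{l(u)}-1}\ \ge\ \frac{\nu(v)}{N^{l(v)}-1}.$$
This gives the first assertion. For the second, cancel the first $u$
in $u\cdot uv$ and $uv\cdot u$, and the last $v$ in $uv\cdot v$ and
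$v\cdot uv$.
\end{Pf}

A {\it cut} of $w$ is a factorization $w=uv$ into nonempty words. A
nonempty word is {\it Lyndon-Shirshov} if $u\succ v$ for each of its
cuts. It is {\it super-Lyndon-Shirshov} if it is Lyndon-Shirshov or is
the square of an odd Lyndon-Shirshov word. Write $u\rhd v$ if either
$u\succ v$, or $u=v$ and this word is odd. Since the rotations of a
square $tt$ are the squares of the rotations of $t$, a nonempty word
$w$ is super-Lyndon-Shirshov if and only if
\begin{equation}\label{cuts}
u\rhd v\quad\text{for every cut } w=uv .
\end{equation}

The next lemma is the key to the proof.

\begin{Lem}\label{merge}
Let $w=u_1\cdots u_n$ be a super-Lyndon-Shirshov word, where $n\ge2$
and the $u_i$ are arbitrary nonempty words. Then $u_i\rhd u_{i+1}$ for
some $i$.
\end{Lem}

\begin{Pf}
Otherwise $u_1\preceq\cdots\preceq u_n$, and Lemma \ref{order} gives
$u_1\preceq u_2\cdots u_n$ and $u_1\cdots u_{n-1}\preceq u_n$. By
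(\ref{cuts}), both of these cuts are at the midpoint of $w$. Hence
$n=2$, and then (\ref{cuts}) says that $u_1\rhd u_2$ after all.
\end{Pf}

\begin{Lem}\label{overlap}
Let $a,b,c$ be nonempty words such that $ab$ and $bc$ are
super-Lyndon-Shirshov. Then $abc$ is Lyndon-Shirshov, unless $a=b=c$ is
odd.
\end{Lem}

\begin{Pf}
We have $a\rhd b\rhd c$. Outside the excepted case, $a\succ b$ or
$b\succ c$, so $ab\succ c$ and $a\succ bc$ by Lemma \ref{order}. Take a
cut $abc=uv$. If $u$ is shorter than $ab$, write $ab=ut$. Then
$u\succeq t$ and $u\succeq ab\succ c$, so $u\succ tc=v$. Otherwise $v$
is shorter than $bc$, say $bc=tv$. Then $t\succeq v$ and
$a\succ bc\succeq v$, so $u=at\succ v$.
\end{Pf}

\begin{Lem}\label{lead}
The leading word of a nonzero $f\in\cL_X$ is super-Lyndon-Shirshov.
\end{Lem}

\begin{Pf}
We use induction on the length of $w=\bar f$, allowing $X$ to vary.
Since $\cL_X$ is graded by the number of occurrences of each letter, we
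may assume that every word of $f$ is a rearrangement of $w$ and that
$X$ is the set of letters of $w$. Let $z$ be the least letter. It
generates the subalgebra $Z=kz+k[z,z]$, and $[z,z]=0$ if $z$ is even.
This settles the case $X=\{z\}$.

Otherwise, regard the words $xz^i$ ($x\ne z$, $i\ge0$) as the letters
of a graded alphabet $Y$, with $xz^i\succ x'z^j$ if $x\succ x'$, or if
$x=x'$ and $i<j$. The words over $Y$ are exactly the words over $X$
that do not begin with $z$. Two such rearrangements of $w$ have the
same length over $Y$, and they compare in the same way over $Y$ as over
$X$. Indeed, if they first differ in $xz^i$ and $xz^j$ with $i<j$, then
the former continues with a letter greater than $z$ where the latter
has $z$.

Define an algebra homomorphism $\phi:\cA_Y\to\cA_X$ by
$$\phi(xz^i)=[\cdots[[x,z],z],\dots,z]
=xz^i+(\text{words beginning with } z).$$
Then $\phi(u)$ is $u$ plus a combination of smaller rearrangements of
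$u$. The superderivation $\mathrm{ad}\,z$ sends each $\phi(xz^i)$ to
$\pm\phi(xz^{i+1})$, so it preserves $\phi(\cL_Y)$. Hence
$\phi(\cL_Y)+Z$ is a Lie subalgebra containing $X$, and it equals
$\cL_X$. Taking the component of the same multidegree as $w$, we get
$f=\phi(F)$, where $F\in\cL_Y$ is a combination of rearrangements of
$w$. It follows that $\bar F=w$.

Since $w$ is shorter over $Y$ than over $X$, it satisfies (\ref{cuts})
over $Y$ by induction. Now let $w=uv$ be a cut over $X$. If $v$ begins
with $z$, then $uv>vu$, because $u$ does not. If not, it is also a cut
over $Y$. In both cases $u\rhd v$.
\end{Pf}

\section{Gr\"obner-Shirshov bases for Lie superalgebras}

From now on $X$ is well-ordered, so that $\ll$ well-orders $X^*$. Let
$S$ be a set of monic homogeneous elements of $\cL_X$, generating the
ideal $I$ of $\cL_X$ and the ideal $J$ of $\cA_X$. Thus $S$ presents
$L=\cL_X/I$ and $\mathcal{U}(L)=\cA_X/J$.

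A {\it product} is an expression $asb$ with $a,b\in X^*$ and $s\in S$,
and its {\it height} is the word $a\bar sb$. A {\it bracketing} $(asb)$
is an iterated superbracket of the letters of $a$, the element $s$ and
the letters of $b$, in this order. It expands into a signed sum of
products $a'sb'$, and its height is the largest of their heights. We
write $f\equiv_A g\md(S,w)$ if $f-g$ is a linear combination of
products of height $\ll w$, and $f\equiv_L g\md(S,w)$ if $f-g$ is a
linear combination of bracketings of height $\ll w$. The second
congruence implies the first.

\begin{Lem}\label{bracket}
Let $s\in S$, and suppose that $w=a\bar sb$ is super-Lyndon-Shirshov.
Then there is a scalar multiple $[asb]$ of a bracketing of height $w$
such that
\begin{equation}\label{key}
[asb]\equiv_A asb\md(S,w).
\end{equation}
\end{Lem}

\begin{Pf}
For monic homogeneous $g,h$ with $\bar g\rhd\bar h$, put $g*h=[g,h]$ if
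$\bar g\ne\bar h$, and $g*h=\frac12[g,h]$ if $\bar g=\bar h$. In these
two cases we have, respectively,
\begin{equation}\label{star}
g*h-gh=\pm hg\ \text{ with }\ \bar h\bar g<\bar g\bar h,
\qquad\quad g*h-gh=\tfrac12(hg-gh).
\end{equation}
So $g*h$ is monic and homogeneous, with leading word $\bar g\bar h$.

Start with the list formed by the letters of $a$, the element $s$ and
the letters of $b$. Its leading words multiply to $w$. By Lemma
\ref{merge} we can keep replacing two neighbours $g,h$ by $g*h$ until
one element is left, and we call this element $[asb]$. Its height is
$w$, because $\bar h\bar g\le\bar g\bar h$ at every step.

Let $e$ be the member of the list that contains $s$, built from the
segment $a'sb'$, say. We claim that $e\equiv_A a'sb'\md(S,\bar e)$
throughout; at the end this is (\ref{key}). It is true at the start.
Suppose that $e$ is one of two neighbours $g,h$ being merged, and work
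modulo $(S,\bar g\bar h)$. In $gh$ we may replace $e$ by $a'sb'$ and
the other factor by its leading word, so it remains to see that
$g*h-gh\equiv_A0$. In the first case of (\ref{star}), $hg$ is a
combination of products of height at most $\bar h\bar g$, which is
$\ll\bar g\bar h$. In the second, $hg-gh=e(g-h)-(g-h)e$, and all the
words of $g-h$ are $\ll\bar e=\bar g=\bar h$.
\end{Pf}

Merging the letters of a super-Lyndon-Shirshov word $v$ in the same way
gives a monic homogeneous element $[v]\in\cL_X$ with leading word $v$.

Let $p,q\in S$ and $w=a\bar pb=c\bar qd$, where the two displayed
occurrences of $\bar p$ and $\bar q$ share a letter and together cover
$w$. The {\it associative composition} and, when $w$ is
super-Lyndon-Shirshov, the {\it Lie composition} at $w$ are
$$(p,q)_w=apb-cqd,\qquad\quad\langle p,q\rangle_w=[apb]-[cqd].$$
Up to sign, these are the compositions of intersection and of inclusion
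of \cite{BKLM}. If $\bar p=vv$, then $v$ is an odd Lyndon-Shirshov word
by Lemma \ref{lead}, and $\bar p$ overlaps itself in $w=vvv$, which is
not super-Lyndon-Shirshov. As in \cite[\S 5.2]{QC}, the Lie composition
of $p$ at this word is
$$[p,[v]]=p[v]-[v]p .$$
In every case, all the words of a composition at $w$ are $\ll w$.

We call $S$ a {\it Gr\"obner-Shirshov basis for $\mathcal{U}(L)$} if
every associative composition is $\equiv_A0\md(S,w)$, and a
{\it Gr\"obner-Shirshov basis for $L$} if every Lie composition is
$\equiv_L0\md(S,w)$. Here $w$ is the word at which the composition is
formed.

\begin{Lem}\label{descent}
If $S$ is a Gr\"obner-Shirshov basis for $\mathcal{U}(L)$, then every
nonzero $f\in\cL_X\cap J$ has the form
$$f=\sum_{i=1}^n\alpha_i[a_is_ib_i],\qquad
\bar f=a_1\bar s_1b_1\gg\cdots\gg a_n\bar s_nb_n,$$
with $\alpha_i\in k$ and $s_i\in S$.
\end{Lem}

\begin{Pf}
Any two products of the same height $w$ are $\equiv_A$ modulo $(S,w)$.
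Indeed, if the two occurrences of leading words share a letter, the
difference is an associative composition multiplied by words on both
sides. If they do not, the difference is, up to sign,
$$a(pm\bar q-\bar pmq)d=a(p-\bar p)mqd-apm(q-\bar q)d,
\qquad w=a\bar pm\bar qd .$$

Let $w$ be the least word such that $f$ is a combination of products of
height at most $w$; we use induction on $w$. By the first paragraph,
$f\equiv_A\alpha\,asb\md(S,w)$ for a single product $asb$ of height
$w$, and $\alpha\ne0$ by minimality. Hence $\bar f=w$, so $w$ is
super-Lyndon-Shirshov by Lemma \ref{lead}. By (\ref{key}), the element
$f-\alpha[asb]$ of $\cL_X$ is a combination of products of height
$\ll w$. Either it is zero or the induction hypothesis applies to it.
\end{Pf}

We can now prove the main result.

\begin{Thm}\label{main}
{\rm (\cite[Theorem 2.8]{BKLM})}
A set $S$ of monic homogeneous elements of $\cL_X$ is a
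Gr\"obner-Shirshov basis for $L$ exactly when it is one for
$\mathcal{U}(L)$.
\end{Thm}

\begin{Pf}
Let $S$ be a Gr\"obner-Shirshov basis for $\mathcal{U}(L)$. A Lie
composition at $w$ lies in $\cL_X\cap J$ and has only words $\ll w$, so
it is $\equiv_L0\md(S,w)$ by Lemma \ref{descent}.

Conversely, let $S$ be a Gr\"obner-Shirshov basis for $L$, and consider
$(p,q)_w$. If $w$ is super-Lyndon-Shirshov, then (\ref{key}) gives
$$(p,q)_w\equiv_A\langle p,q\rangle_w\equiv_A0\md(S,w).$$
If it is not, then $w\ne\bar p,\bar q$ by Lemma \ref{lead}, and Lemma
\ref{overlap} shows that $\bar p=\bar q=vv$ and $w=vvv$. After
interchanging $p$ and $q$ if necessary, the composition is $\pm(pv-vq)$,
and
$$pv-vq\equiv_A[p,[v]]+v(p-q)\md(S,vvv).$$
The first term on the right is a Lie composition at $vvv$. In the
second, $p-q=(p,q)_{vv}\equiv_A0\md(S,vv)$ by the case already treated.
So both terms are $\equiv_A0\md(S,vvv)$.
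\end{Pf}

\begin{Rmk}
The elements $[apb]$ and $[cqd]$ in $\langle p,q\rangle_w$ entered the
proof only as Lie polynomials satisfying (\ref{key}). The theorem
therefore holds for every such choice. This includes the special
bracketings of Shirshov and Mikhalev with which the compositions are
defined in \cite{BKLM}; for them (\ref{key}) is the familiar property
recalled there in the proof of Lemma 2.7. Lemma \ref{descent} also
holds for every such choice, so one may equally restrict $\equiv_L$ to
combinations of the elements $[asb]$, as is done in \cite{BC}.
\end{Rmk}

The basis theorem, which was an ingredient of the earlier proofs, is
recovered from the case $S=\emptyset$ of the following corollary.

\begin{Cor}\label{basis}
Let $S$ be a Gr\"obner-Shirshov basis. Then $I=\cL_X\cap J$, and $L$
has a linear basis consisting of the images of the $[u]$, where $u$
runs over the super-Lyndon-Shirshov words with no subword $\bar s$,
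$s\in S$.
\end{Cor}

\begin{Pf}
We have $I\subset\cL_X\cap J$, and Lemma \ref{descent} gives the
reverse inclusion. By Lemma \ref{lead}, the leading word of any nonzero
element of $\cL_X$ can be cancelled by a multiple of one of these $[u]$
or of some $[asb]\in I$. Hence the $[u]$ span $L$, by induction. The
leading word of a nontrivial combination of them contains no $\bar s$,
so that combination is not in $I$, by Lemma \ref{descent}.
\end{Pf}

\section{Examples}

Nothing in this section is needed for the proof. Its purpose is to show
that the conventions of Section 3 do not weaken the theorem of
\cite{BKLM}.

\subsection{Square leading words}

Let $x$ be odd and $y$ even, with $x\succ y$, and let $S$ consist of
$p=\frac12[x,x]-y=xx-y$. Then $(p,p)_{xxx}=\pm(xy-yx)$. The products of
height $\ll xxx$ are $p$, $py$ and $yp$. They have distinct leading
words, none of which is $xy$, so $S$ is not a Gr\"obner-Shirshov basis
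for $\mathcal{U}(L)$. Yet $S$ has no nonzero Lie composition at a
super-Lyndon-Shirshov word. Thus the composition $[p,[v]]$ cannot be
omitted, although the relative bracket of \cite{BKLM} is not defined at
$vvv$.

In \cite{BKLM} the bound in the definition of $\equiv_L$ is phrased in
terms of leading words, and it is used to conclude that $\equiv_L$
implies $\equiv_A$. We have read it as a bound on heights. Suppose that
one bounds instead the leading word of each bracketing after all
cancellations. If no $\bar s$ is a square, this is the same condition.
Indeed, a Lyndon-Shirshov word cannot overlap itself, since
$\bar s=ab=bc$ with $a,b,c$ nonempty would give
$\bar s\succ b\succ\bar s$. So Lemma \ref{descent} applies to the set
$\{s\}$, and it rewrites any bracketing $(asb)$ in terms of bracketings
whose heights are at most its leading word. When squares occur, the
condition may be weaker. A Gr\"obner-Shirshov basis for
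$\mathcal{U}(L)$ still satisfies it, but the converse fails: in the
example, the Lie composition $[p,x]=xy-yx$ is itself a bracketing with
leading word $\ll xxx$.

\subsection{Alphabets that are not well-ordered}

Take even letters
$x_1\succ x_2\succ\cdots\succ y_4\succ y_3\succ y_2\succ y_1$, and let
$S$ consist of
$$x_i,\quad x_i+y_1,\quad x_i+y_2\quad(i\ge1),\qquad
[y_4,y_3],\qquad[y_4,y_3]+[y_2,y_1].$$
The compositions at $x_i$ are combinations of $y_1$ and $y_2$, and so
of relations of height $x_{i+1}$. The remaining nonzero composition is
$\pm[y_2,y_1]$, at $y_4y_3$. It is a combination of products of heights
$y_2x_1$ and $y_1x_1$, so $S$ is closed under associative composition.
However, a nonzero bracket of a letter with a linear relation contains
a word beginning with some $x_i$. The only bracketings available below
$y_4y_3$ are therefore the linear relations themselves, and $S$ is not
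closed under Lie composition.

\subsection{Inhomogeneous relations}

Let $x\succ y\succ z$, with $x,z$ odd and $y$ even, and let $S$ consist
of $s=x+y$ and $p=[s,z]=xz+zx+yz-zy$. The only overlap is at $xz$, and
the Lie composition $p-[s,z]$ is zero. The associative composition is
$p-sz=zx-zy$. The substitution $x\mapsto-y$ kills every product of
height $\ll xz$, but it sends $zx-zy$ to $-2zy\ne0$. So $S$ is closed
under Lie composition and not under associative composition.

\end{document}
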